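\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\begin{document}

\title[2IP reals and 1-generics]{A short proof that 2IP reals compute 1-generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cholak, Downey and Igusa proved that a Turing degree is FIP iff it is
  2IP iff it computes a 1-generic. We give a short proof that treats FIP
  and 2IP together. The family we use consists of the cones of the binary
  tree and one chain of computable sets, defined by a single
  lexicographic inequality. The same family yields Cintioli's theorem
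  that the equivalence holds over RCA$_0$.
\end{abstract}

\maketitle

\section{Introduction}

One form of the Axiom of Choice says that every family of sets has a
maximal subfamily with the finite intersection property. For countable
families no choice is needed, but finding the subfamily may still take
computational power. Dzhafarov and Mummert \cite{DM} began the project of
measuring how much.

\begin{defn}
  A collection of sets has the finite intersection property if any
  finitely many of its members have a common element. For $n\geq2$, it
  has the $n$-intersection property if any $n$ of its members, not
  necessarily distinct, have a common element.
\end{defn}

\begin{defn}
  A family is a sequence $\mathbb X=\langle X_i\rangle$ of subsets of
  $\N$, not all empty. A function $f:\N\to\N$ is an FIP solution of
  $\mathbb X$ if $\{X_{f(m)}:m\in\N\}$ is maximal among the subcollections
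  of $\{X_i:i\in\N\}$ with the finite intersection property. A degree is
  FIP if it computes an FIP solution of every uniformly computable family.
  Using the $n$-intersection property instead, we obtain $n$IP solutions
  and $n$IP degrees.\footnote{In \cite{DM} only intersections of two or
  more distinct sets are tested. For FIP and 2IP, the sole effect is to
  allow $\{\emptyset\}$ as a solution. The family we construct has no
  empty member, so our results on FIP and 2IP hold under either
  convention.}
\end{defn}

A real $Y\in2^\omega$ \emph{meets} a set $W$ of binary strings if some
initial segment of $Y$ is in $W$. It \emph{avoids} $W$ if some initial
segment of $Y$ has no extension in $W$. It is \emph{1-generic} if it meets
or avoids every c.e.\ set of strings. The halting set $K$ computes a
1-generic by finite extensions: at step $e$, extend the current string into
the $e$th c.e.\ set if that is possible, and then append a bit.

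Dzhafarov and Mummert showed that 2IP degrees are hyperimmune and that
nonzero c.e.\ degrees are FIP. Diamondstone, Downey, Greenberg and Turetsky
\cite{DDGT} showed that a degree computing a 1-generic is FIP and 2IP, and
proved the converse for $\Delta^0_2$ degrees. The classification was
completed in \cite{CDI}.

\begin{thm}[Cholak, Downey and Igusa \cite{CDI}]\label{main}
  For any degree $\mathbf a$ the following are equivalent: $\mathbf a$ is
  FIP; $\mathbf a$ is 2IP; $\mathbf a$ computes a 1-generic.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem
\ref{main}. The proof applies unchanged to $n$IP for every $n\geq2$.

We keep the outline of \cite{CDI}. The family contains the cones of
$2^{<\omega}$, which make a solution trace out a path $Y$. It also contains
coding sets, which follow a c.e.\ set of strings until a number $j$ enters
$K$. If $Y$ is not 1-generic, the coding sets in the solution reveal $K$.
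This argument is nonuniform, and Cintioli \cite{CiW} has shown that some
nonuniformity is unavoidable.

The difficulty lies with 2IP, since coding sets may meet in pairs without
having a common element. In \cite{CDI} this is prevented by a second
construction, a priority argument with injury. The closest work to ours is
that of Cintioli \cite{Ci}, who removed the injury by making the coding sets
cumulative: a coding set for one requirement also includes the earlier
requirements that are still unmet. Each of his coding sets is attached to a
base string, and two of them become nested after they are projected to a
common cone. His proof therefore passes through a projection lemma, a
nesting lemma, and a Helly lemma derived from these two.

What is new here is that \emph{all the coding sets can be placed in a single
chain under inclusion}. We assign to each string the sequence of times at
which it meets the c.e.\ sets, and we cut the lexicographic order on these
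sequences at various points. No stage-by-stage construction, base strings or
projections are needed. The Helly property reduces to the fact that a finite
chain has a least element.

Section \ref{S:chain} describes the solutions of any family made up of the
cones and a chain. Section \ref{S:construction} defines our chain and
finishes the hard direction of Theorem \ref{main}. Section
\ref{S:converse} proves the easy direction, and Section \ref{S:rm} deals
with reverse mathematics. For background, see Soare \cite{So} and Simpson
\cite{Si}.

\section{The FIP and 2IP cases}\label{S:chain}

We write $\lambda$ for the empty string and $\sigma\preceq\tau$ when $\tau$
extends or equals $\sigma$. A set of binary strings is \emph{open} if it is
closed under extension. The \emph{cone} above $\sigma$ is the open set
\[
  A_\sigma=\{\tau\in2^{<\omega}:\sigma\preceq\tau\}.
\]
A set of strings is \emph{dense along} $Y\in2^\omega$ if it intersects
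$A_\sigma$ for every $\sigma\prec Y$. In particular, $A_\sigma$ is dense
along $Y$ iff $\sigma\prec Y$.

In this section $\mathcal B$ is any collection of nonempty open sets that is
linearly ordered by inclusion, and $\mathcal F$ consists of the cones and
the members of $\mathcal B$.

\begin{lem}\label{L:helly}
  Any $S\subseteq\mathcal F$ with the 2-intersection property has the
  finite intersection property.
\end{lem}

\begin{proof}
  Two cones that intersect are nested, so $S$ is the union of two chains.
  Hence the intersection of finitely many members of $S$ equals the
  intersection of at most two of them.
\end{proof}

Thus the finite intersection property and all the $n$-intersection
properties agree on subcollections of $\mathcal F$.

\begin{lem}\label{L:path}
  Let $S\subseteq\mathcal F$ be maximal with the 2-intersection property.
  Then there is a $Y\in2^\omega$ such that $S$ consists of exactly those
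  members of $\mathcal F$ that are dense along $Y$.
\end{lem}

\begin{proof}
  By maximality, $A_\lambda\in S$. Suppose that $A_\sigma$ is in $S$ but
  neither $A_{\sigma\cat0}$ nor $A_{\sigma\cat1}$ is. By maximality, there
  are $D_0,D_1\in S$ with $D_b\cap A_{\sigma\cat b}=\emptyset$ for $b=0,1$.
  The open set $A_\sigma\cap D_0\cap D_1$ is nonempty by Lemma
  \ref{L:helly}, so it contains an extension of $\sigma\cat0$ or of
  $\sigma\cat1$. This is a contradiction. By induction, the strings
  $\sigma$ with $A_\sigma\in S$ include one of each length. They are
  pairwise comparable, so they are the initial segments of a real $Y$.

  It follows that every member of $S$ is dense along $Y$. Moreover, any two
  members of $\mathcal F$ that are dense along $Y$ intersect. If one is a
  cone, this is the definition of density. Otherwise they are nested and
  nonempty. By maximality, $S$ contains all of them.
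\end{proof}

\section{Construction}\label{S:construction}

We now choose $\mathcal B$ so that, whenever $Y$ is not 1-generic, the sets
dense along $Y$ enumerate the complement of $K$.

Let $W_0,W_1,\dots$ be the c.e.\ sets of binary strings, with the usual
finite approximations $W_{e,s}$. For a finite or infinite binary sequence
$x$, let $t_e(x)$ be the least $s\in\N$ with $s\leq|x|$ such that $x\res s$
has an initial segment in $W_{e,s}$. If there is no such $s$, let
$t_e(x)=\infty$. This is the time at which $x$ is seen to meet $W_e$, and it
is computable from $e$ and $x$ when $x$ is finite. The definition gives the
following three facts.

\begin{enumerate}
\item[(a)] If $t_e(x)=s<\infty$, then $t_e(y)=s$ for all
  $y\succeq x\res s$. In particular, extending a string never increases
  $t_e$.
\item[(b)] If $Y$ meets or avoids $W_e$, then there is a $\sigma\prec Y$
  such that $t_e(\tau)=t_e(Y)$ for all $\tau\succeq\sigma$. (If $Y$ meets
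  $W_e$, take $Y\res t_e(Y)$. If not, take a witness to avoidance.)
\item[(c)] If $Y$ neither meets nor avoids $W_e$, then $t_e(Y)=\infty$ and
  $\{\tau:t_e(\tau)<\infty\}$ is dense along $Y$.
\end{enumerate}

Fix a computable enumeration $\langle K_s\rangle$ of $K$. Let $h(j)$ be the
least $s$ with $j\in K_s$, and let $h(j)=\infty$ if $j\notin K$. For each
$j\in\N$ and each finite sequence $\rho$ of elements of $\N\cup\{\infty\}$,
put $e=|\rho|$ and define
\begin{equation}\label{E:B}
  B_{\rho,j}=\bigl\{\tau\in2^{<\omega}:
  \langle t_0(\tau),\dots,t_e(\tau)\rangle\lex\rho\cat h(j)\bigr\}.
\end{equation}
Here $\lex$ is the strict lexicographic order on sequences of equal length.
We call the right side of the inequality the \emph{bound} of $B_{\rho,j}$.

\begin{lem}\label{L:chain}
  The sets $B_{\rho,j}$ are uniformly computable, open, and linearly
  ordered by inclusion.
\end{lem}

\begin{proof}
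  The only use of $h$ in \eqref{E:B} is the test $t_e(\tau)<h(j)$. This
  holds iff $t_e(\tau)$ is finite and $j\notin K_{t_e(\tau)}$, which is
  decidable. The sets are open by (a).

  Appending $0$ to the bound, and the next $t_i(\tau)$ to the left side,
  does not change the set, since no value is less than $0$. So any two of
  the sets can be written with bounds of the same length, and then the
  smaller bound gives the smaller set.
\end{proof}

\begin{lem}\label{L:main}
  If $Y$ is not 1-generic, then there is a $\rho$ such that, for every $j$,
  the set $B_{\rho,j}$ is dense along $Y$ iff $j\notin K$.
\end{lem}

\begin{proof}
  Let $e$ be least such that $Y$ neither meets nor avoids $W_e$. By (b),
  there is a $\sigma\prec Y$ such that $t_i(\tau)=t_i(Y)$ for all $i<e$ and
  all $\tau\succeq\sigma$.

  Let $\rho=\langle t_0(Y),\dots,t_{e-1}(Y)\rangle$. For
  $\tau\succeq\sigma$, the two sides of \eqref{E:B} can differ only in the
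  last place, so
  \[
    \tau\in B_{\rho,j}\iff t_e(\tau)<h(j).
  \]
  If $j\notin K$, then $h(j)=\infty$, and $B_{\rho,j}$ is dense along $Y$ by
  (c). If $j\in K$, then $h(j)$ is finite. Since $t_e(Y)=\infty$, (a) shows
  that no $\tau\succeq Y\res h(j)$ has $t_e(\tau)<h(j)$. So no string
  extending both $\sigma$ and $Y\res h(j)$ is in $B_{\rho,j}$, and
  $B_{\rho,j}$ is not dense along $Y$.
\end{proof}

We can now prove the hard direction of Theorem \ref{main}.

\begin{thm}\label{T:hard}
  There is a uniformly computable family $\mathbb X$ such that every FIP
  solution of $\mathbb X$, and every $n$IP solution for any $n\geq2$,
  computes a 1-generic.
\end{thm}

\begin{proof}
  Let $\mathcal B$ consist of the nonempty sets $B_{\rho,j}$. By Lemma
  \ref{L:chain}, Section \ref{S:chain} applies. Regard the expressions
  $A_\sigma$ and $B_{\rho,j}$ as labels for the sets they denote. The labels
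  of nonempty sets form an infinite c.e.\ set, which we list effectively and
  without repetition as $L_0,L_1,\dots$. Identifying strings with their
  codes, let
  \[
    X_i=\{2i\}\cup\{2\tau+1:\tau\in L_i\}.
  \]
  The $X_i$ are distinct, and finitely many of them have a common element
  iff the corresponding $L_i$ do.

  Let $f$ be a solution of any of the stated kinds. By Lemma \ref{L:helly},
  $f$ is a 2IP solution. As the $X_i$ are distinct, $i$ is in the range of
  $f$ iff $L_i$ intersects every $L_{f(m)}$. By Lemma \ref{L:path}, there is
  therefore a $Y$ such that a label appears in the list
  $L_{f(0)},L_{f(1)},\dots$ iff its set is dense along $Y$.

  We compute $Y$ from $f$ by waiting for longer and longer $\sigma$ such
  that $A_\sigma$ appears. If $Y$ is 1-generic, we are done. If not, fix
  $\rho$ as in Lemma \ref{L:main}. Then $j\notin K$ iff $B_{\rho,j}$
  appears, so the complement of $K$ is c.e.\ in $f$. Hence $f$ computes $K$,
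  and so it computes a 1-generic.
\end{proof}

\section{The converse}\label{S:converse}

The remaining direction is due to Diamondstone, Downey, Greenberg and
Turetsky. We include their forcing argument, coded into binary strings much
as in \cite{CiW}.

\begin{prop}[\cite{DDGT}]\label{P:easy}
  A 1-generic $G$ computes an FIP solution, and an $n$IP solution for each
  $n\geq2$, of every uniformly computable family $\langle X_i\rangle$.
\end{prop}

\begin{proof}
  Fix one of the intersection properties. Call a nonempty finite
  $F\subseteq\N$ \emph{good} if $\{X_i:i\in F\}$ has that property. Goodness
  is a c.e.\ condition, so there is a computable list $F_0,F_1,\dots$ of the
  good sets in which each occurs infinitely often. Define a good set
  $F(\sigma)$ for each string $\sigma$ by $F(\lambda)=F_0$ and
  \[
    F(\sigma\cat b)=
    \begin{cases}
      F_{|\sigma|}&\text{if $b=1$ and $F(\sigma)\subseteq F_{|\sigma|}$,}\\
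      F(\sigma)&\text{otherwise.}
    \end{cases}
  \]
  The increasing union $M=\bigcup_{\sigma\prec G}F(\sigma)$ is nonempty and
  c.e.\ in $G$, so it is the range of some $f\leq_T G$. The collection
  $\{X_i:i\in M\}$ has the property, since each $F(\sigma)$ is good.

  Suppose that it still has the property after $X_k$ is added. For each
  $\sigma\prec G$, the set $F(\sigma)\cup\{k\}$ is then good, so it equals
  $F_s$ for some $s\geq|\sigma|$. Hence $\sigma\cat0^{s-|\sigma|}\cat1$ is
  in the computable set $\{\tau:k\in F(\tau)\}$. Thus $G$ does not avoid
  this set, so $G$ meets it, and $k\in M$. This proves maximality.
\end{proof}

Theorem \ref{T:hard} and Proposition \ref{P:easy} together prove Theorem
\ref{main}.

\section{Reverse Mathematics}\label{S:rm}

As principles of second order arithmetic, FIP and $n$IP say that every family
has a solution of the corresponding kind. The principle 1-GEN says that for
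every $Z$ there is a real that is 1-generic relative to $Z$. In \cite{CDI},
FIP and 1-GEN were proved equivalent over RCA$_0$, but the proof of 1-GEN
from 2IP used $\Sigma^0_2$ induction. Cintioli \cite{Ci} removed that
assumption. His key step is to minimize over membership in the solution,
which is $\Sigma^0_1$, in place of density, which is $\Pi^0_2$. With this
step, our family gives his theorem as well.

\begin{thm}[\cite{CDI,Ci}]
  For each $n\geq2$, RCA$_0$ proves that FIP, $n$IP and 1-GEN are
  equivalent.
\end{thm}

\begin{proof}
  RCA$_0$ proves $\Sigma^0_1$ and $\Pi^0_1$ induction. It also proves strong
  $\Sigma^0_1$ bounding: given finitely many instances of a $\Sigma^0_1$
  formula, some number bounds a witness for each true instance (see
  \cite[Section II.3]{Si}). We refer to this simply as bounding.

  The proof of Proposition \ref{P:easy}, relativized to the given family,
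  shows that 1-GEN implies FIP and $n$IP. Bounding shows that goodness is
  $\Sigma^0_1$, and that any finitely many elements of $M$ lie in one
  $F(\sigma)$ with $\sigma\prec G$.

  For the other direction, relativize Section \ref{S:construction} to $Z$,
  and let $f$ be a solution of $\mathbb X$. We treat $K$ and the range of
  $f$ as $\Sigma^0_1$ predicates. By bounding, the restriction of $h$ to a
  finite set is a coded sequence. So among finitely many $B_{\rho,j}$ there
  is a smallest, as Lemma \ref{L:helly} requires. The induction in Lemma
  \ref{L:path} is on the $\Sigma^0_1$ statement that some $A_\sigma$ with
  $\sigma$ of a given length appears in the solution. The real $Y$ exists by
  $\Delta^0_1$ comprehension, and so does $K$ in the second case of Theorem
  \ref{T:hard}. Given $K$, the finite extension construction is a primitive
  recursion.

  It remains to justify the choice of $e$ and $\sigma$ in the first
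  paragraph of the proof of Lemma \ref{L:main}. Suppose that $Y$ neither
  meets nor avoids $W_a$. By bounding, there is a $\sigma_0\prec Y$ with
  $t_i(\sigma_0)=t_i(Y)$ for all $i\leq a$. We may assume that $h(j_0)=0$
  for some $j_0$. For $m\leq a+1$, let
  \[
    \rho_m=\langle t_0(\sigma_0),\dots,t_{m-1}(\sigma_0)\rangle.
  \]
  By (a), a string $\tau\succeq\sigma_0$ lies outside $B_{\rho_m,j_0}$ iff
  $t_i(\tau)=t_i(Y)$ for all $i<m$. Hence the statement
  \begin{equation}\label{E:settle}
    (\exists\sigma\prec Y)(\forall\tau\succeq\sigma)(\forall i<m)\;
    t_i(\tau)=t_i(Y)
  \end{equation}
  holds iff $B_{\rho_m,j_0}$ is not dense along $Y$. This in turn holds iff
  that label never appears in the solution, which is a $\Pi^0_1$ condition
  on $m$.

  Now \eqref{E:settle} is true for $m=0$, and by (c) it is false for
  $m=a+1$. By $\Pi^0_1$ induction, there is an $e\leq a$ such that it is
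  true for $m=e$ and false for $m=e+1$. Its truth for $e$ supplies $\sigma$.
  Its failure for $e+1$ then shows, by (b), that $Y$ neither meets nor
  avoids $W_e$. The rest of the proof of Lemma \ref{L:main} uses nothing
  else about $e$ and $\sigma$.
\end{proof}

\end{document}
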